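\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CAR}{M_{2^\infty}}
\newcommand{\kc}{2^{\aleph_0}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dia}{\diamondsuit_{\aleph_1}}
\newcommand{\diacoh}{\diamondsuit^{\mathsf{Cohen}}}

\begin{document}

\title{Can a $2\times 2$ matrix settle Naimark's problem?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L30, 46L05.}
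\keywords{Representations of \cstar-algebras, Naimark's problem, Glimm's dichotomy, Kadison transitivity}

\begin{abstract}
Glimm's dichotomy says that a separable, simple \cstar-algebra has either one or continuum many irreducible representations up to equivalence. Calder\'on and Farah showed, from the Continuum Hypothesis and a weak diamond principle, that every finite number occurs for simple, unital, nonseparable algebras, and that from two on one of the representations can act on a separable Hilbert space. Tanaka recently obtained the number one, a counterexample to Naimark's problem, in $\ZFC$.

We give a short $\ZFC$ proof of all these existence results. We keep Tanaka's plan of adjoining unitaries in the reduced atomic representation, but obtain each unitary from the polar decomposition of one explicit $2\times2$ matrix. Kadison's transitivity theorem then takes the place of the homogeneity theorem for pure states on which the earlier constructions rest.
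\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a separable, simple \cstar-algebra is either as small or as large as it can be. By Glimm's theorem \cite{Glimm}, it is a single point if the algebra consists of the compact operators on a Hilbert space, and it has $\kc$ points otherwise. Naimark had asked whether, separable or not, the algebras of compact operators are the only \cstar-algebras whose irreducible representations are all equivalent. Rosenberg \cite{Rosenberg} proved this when the irreducible representation acts on a separable space.

The first counterexample is due to Akemann and Weaver \cite{AW}, who assumed Jensen's $\dia$. From the same axiom, Farah and Hirshberg \cite{FH} obtained simple algebras with any finite or countably infinite number of irreducible representations. Calder\'on and Farah \cite{CF} reduced the hypothesis, for finite numbers, to the Continuum Hypothesis ($\CH$) together with a principle $\diacoh$. Their two main theorems state that a counterexample to Naimark's problem is consistent with the failure of $\dia$, and that under $\diacoh+\CH$ Glimm's dichotomy fails for separably represented algebras. In September 2026, Tanaka \cite{Tanaka} found a counterexample to Naimark's problem in $\ZFC$, by a construction with no transfinite recursion. A second $\ZFC$ counterexample, an iteration of reduced HNN extensions of length $(\kc)^+$, appears in \cite{OpenAI}. All of these constructions use the homogeneity theorem of Kishimoto, Ozawa, and Sakai \cite{KOS} (due to Powers \cite{Powers} for UHF algebras) or a refinement of it.

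We prove both main theorems of \cite{CF} by one short argument in $\ZFC$.

\begin{theoalph}\label{A}
There is a simple, unital, infinite-dimensional \cstar-algebra whose irreducible representations are all equivalent. In particular, if $\ZFC$ is consistent, then so is the existence of a counterexample to Naimark's problem together with the failure of $\dia$.
\end{theoalph}

\begin{theoalph}\label{B}
For every integer $m\geq2$, some simple, unital \cstar-algebra acts faithfully and irreducibly on a separable Hilbert space and has exactly $m$ equivalence classes of irreducible representations.
\end{theoalph}

Both follow from Theorem~\ref{T.count}, which also contains the more precise versions \cite[Theorems~5.4 and~7.1]{CF}. Theorem~\ref{A} is Tanaka's, and only its proof is new. To our knowledge, Theorem~\ref{B} had not been proved in $\ZFC$.

The plan of the proof comes from \cite[\S\S3--4]{Tanaka}. One takes a separable algebra in its reduced atomic representation and adjoins, all at once, unitaries that link each irreducible summand to a distinguished one. Each unitary is determined by the original algebra off a single line. One then shows that every irreducible representation of the result contains a copy of one of these lines, and is determined by it. Tanaka builds the unitaries by moving an excising sequence of projections in the CAR algebra with the automorphisms of \cite{KOS}, matching successive differences by partial isometries, and summing these strongly. The sums are then reconstructed in an arbitrary representation.

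Our contribution is Lemma~\ref{L.matrix}, which makes the automorphisms, the projections, and the strong sums unnecessary. It produces a matrix
\[
x=\begin{pmatrix}0&h_j\\ h_i&c\end{pmatrix}
\]
whose kernel and cokernel are two prescribed lines. The unitary $u$ comes from the polar decomposition of $x$, and the single relation $u|x|=x$ controls it in every representation. Beyond the basics of states and representations, the construction needs only Kadison's transitivity theorem. It starts from any separable, simple, unital algebra and glues its irreducible representations along an arbitrary partition (Theorem~\ref{T.glue}). This is why Theorem~\ref{B} requires no further work.

\section{Preliminaries and notation}

Our reference for \cstar-algebras is \cite[Chapter~2]{Dixmier}. Representations are nonzero and unital, and equivalence means unitary equivalence.

\subsection{States and representations}\label{S.states}

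A representation \emph{contains} another one if it has a subrepresentation equivalent to it. A unit vector $\eta$ in the space of a representation $\rho$ \emph{induces} the state $a\mapsto(\rho(a)\eta|\eta)$. If $\zeta$ is a cyclic vector for a representation $\theta$ and induces the same state as $\eta$, then $\theta(a)\zeta\mapsto\rho(a)\eta$ extends to an isometry intertwining $\theta$ with $\rho$. Pure states are exactly the states induced by unit vectors in irreducible representations. By Schur's lemma, a representation is irreducible if and only if its commutant consists of scalars, and there is no nonzero intertwiner between inequivalent irreducible representations.

\subsection{Transitivity}

We use Kadison's theorem \cite{Kadison} in the form \cite[Theorem~2.8.3]{Dixmier}. Let $\pi_1,\dots,\pi_n$ be pairwise inequivalent irreducible representations of a \cstar-algebra $B$ on $H_1,\dots,H_n$, let $T_k\in\cB(H_k)$, and let $E_k\subseteq H_k$ be finite-dimensional subspaces. Then there is $b\in B$ such that $\pi_k(b)$ agrees with $T_k$ on $E_k$ for every $k$. Only $n\leq2$ is needed.

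\subsection{The reduced atomic representation}\label{S.atomic}

Throughout, $B$ is a separable, simple, unital \cstar-algebra. Let $(\pi_i,H_i)$, for $i\in I$, list its irreducible representations, one from each equivalence class, and fix unit vectors $\xi_i\in H_i$. Each $\pi_i$ is faithful and each $H_i$ is separable. We identify $B$ with its image on $H:=\bigoplus_{i\in I}H_i$.

The algebra $D:=M_2(B)$ is simple, and it acts on
\[
K:=H\oplus H=\bigoplus_{i\in I}K_i,\qquad\text{where } K_i:=H_i\oplus H_i.
\]
Its representations $\theta_i$ on the spaces $K_i$ list the irreducible representations of $D$, again one from each class. Put $\zeta_i:=(\xi_i,0)\in K_i$, and let $\varphi_i$ be the pure state of $D$ induced by $\zeta_i$. By \S\ref{S.states}, a representation of $D$ contains $\theta_i$ if and only if one of its unit vectors induces $\varphi_i$. Kernels of elements of $B$ and $D$ are computed in the whole of $H$ and $K$, respectively.

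\section{Prescribing a kernel and a cokernel}

The first two lemmas are standard facts about pure states (compare \cite{AAP}).

\begin{lem}\label{L.peak}
For every $i\in I$ there is a positive $h_i\in B$ with $\ker h_i=\bC\xi_i$.
\end{lem}

\begin{proof}
Let $(b_n)$ be a dense sequence in the unit ball of $N:=\{b\in B:b\xi_i=0\}$, and put $h_i:=\sum_n2^{-n}b_n^*b_n$. Then $h_i\eta=0$ if and only if $b\eta=0$ for all $b\in N$. In particular $h_i\xi_i=0$. If $\eta\notin\bC\xi_i$, then some component $\eta_j\in H_j$ of $\eta$ lies outside $\bC\xi_i$. Transitivity gives $b\in N$ with $b\eta_j=\eta_j$, and so $b\eta\neq0$.
\end{proof}

\begin{lem}\label{L.detect}
Suppose that $y\in D$ and $\ker y=\bC\zeta_i$. If $\rho$ is a representation of $D$, then every unit vector in $\ker\rho(y)$ induces $\varphi_i$.
\end{lem}

\begin{proof}
The states vanishing on $y^*y$ form a weak$^*$-closed face $F$ of the state space of $D$. An extreme point of $F$ is pure, so it is induced by a unit vector in some $K_j$. This vector lies in $\ker y$, so the extreme point is $\varphi_i$. By the Krein--Milman theorem, $F=\{\varphi_i\}$.
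\end{proof}

The next lemma replaces the homogeneity theorem. Changing the spectral behaviour of a triangular operator matrix by a choice of its corner is a familiar device in single operator theory (see, e.g., \cite{HLL}). Here transitivity lets us choose the corner in $B$.

\begin{lem}\label{L.matrix}
For all $i,j\in I$ there is $x\in D$ such that
\[
\ker x=\bC\zeta_i\qquad\text{and}\qquad\ker x^*=\bC\zeta_j.
\]
If $i=j$, then $x$ can be chosen positive.
\end{lem}

\begin{proof}
If $i=j$, take $x:=\operatorname{diag}(h_i,1)$. Suppose that $i\neq j$.

Since $h_i$ is not invertible and $\pi_j$ is faithful, $\pi_j(h_i)$ is not invertible. Being self-adjoint, it is not surjective. Thus $H_j\cap h_iH=h_iH_j$ is a proper subspace of $H_j$. By transitivity $B\xi_j=H_j$, so $\{c\in B:c\xi_j\in h_iH\}$ is a proper linear subspace of $B$. In the same way, so is $\{c\in B:c^*\xi_i\in h_jH\}$. No vector space is the union of two proper subspaces, so there is $c\in B$ with
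\begin{equation}\label{eq.corner}
c\xi_j\notin h_iH\qquad\text{and}\qquad c^*\xi_i\notin h_jH.
\end{equation}
Put
\[
x:=\begin{pmatrix}0&h_j\\ h_i&c\end{pmatrix},\qquad\text{so that}\qquad
x^*=\begin{pmatrix}0&h_i\\ h_j&c^*\end{pmatrix}.
\]
Clearly $x\zeta_i=0$. Conversely, suppose that $x(\alpha,\beta)=0$, that is, $h_j\beta=0$ and $h_i\alpha+c\beta=0$. The first equation gives $\beta=t\xi_j$ for a scalar $t$. The second then reads $tc\xi_j=-h_i\alpha$, and \eqref{eq.corner} forces $t=0$. Hence $\beta=0$ and $\alpha\in\ker h_i=\bC\xi_i$. This proves $\ker x=\bC\zeta_i$. Exchanging $i$ with $j$ and $c$ with $c^*$ gives $\ker x^*=\bC\zeta_j$.
\end{proof}

\section{Gluing irreducible representations}

Fix a partition $\cP$ of $I$ into nonempty blocks. Choose one point in each block, and write $r(i)$ for the point chosen in the block of $i$. For every $i\in I$, Lemma~\ref{L.matrix} provides $x_i\in D$ with
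\[
\ker|x_i|=\ker x_i=\bC\zeta_{r(i)}\qquad\text{and}\qquad\ker x_i^*=\bC\zeta_i,
\]
and we take $x_i$ positive when $i=r(i)$. The partial isometry $v_i\in D''$ in the polar decomposition of $x_i$ maps $\zeta_{r(i)}^\perp$ isometrically onto $\zeta_i^\perp$. Therefore $u_i:=v_i+(\,\cdot\,|\zeta_{r(i)})\zeta_i$ is a unitary on $K$, and
\begin{equation}\label{eq.polar}
u_i|x_i|=x_i,\qquad u_i\zeta_{r(i)}=\zeta_i.
\end{equation}
Note that $u_i=1$ when $i=r(i)$.

For $P\in\cP$, put $K_P:=\bigoplus_{i\in P}K_i$. This space reduces $D$, and hence every $v_i$. It also reduces the rank-one part of every $u_i$, because $i$ and $r(i)$ lie in the same block.

\begin{defin}\label{D.algebra}
Let $A_\cP\subseteq\cB(K)$ be the \cstar-algebra generated by $D$ and the unitaries $u_i$, for $i\in I$. For $P\in\cP$, let $\sigma_P$ be the representation of $A_\cP$ on $K_P$.
\end{defin}

The next two lemmas are the counterparts of the two halves of the proof of \cite[Theorem~4.1]{Tanaka}.

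\begin{lem}\label{L.atomic}
Let $\rho$ be a representation of $A_\cP$, and let $i\in P\in\cP$. If $\rho|_D$ contains $\theta_i$, then $\rho$ contains $\sigma_P$.
\end{lem}

\begin{proof}
Let $L$ be the space of $\rho$, and write $r:=r(i)$. Choose a unit vector $\eta\in L$ that induces $\varphi_i$ on $D$. Since $\varphi_i(x_ix_i^*)=0$, we have $\rho(x_i^*)\eta=0$. As $|x_i|u_i^*=x_i^*$, the unit vector $\eta_r:=\rho(u_i^*)\eta$ lies in $\ker\rho(|x_i|)$. By Lemma~\ref{L.detect}, it induces $\varphi_r$ on $D$.

For $j\in P$, put $\eta_j:=\rho(u_j)\eta_r$. This is consistent for $j=r$, because $u_r=1$. Since $x_j^*u_j=|x_j|$ and $\varphi_r(|x_j|^2)=0$, we have
\[
\rho(x_j^*)\eta_j=\rho(|x_j|)\eta_r=0.
\]
By Lemma~\ref{L.detect} again, $\eta_j$ induces $\varphi_j$ on $D$. So there are isometries $K_j\to L$ that send $\zeta_j$ to $\eta_j$ and intertwine the actions of $D$. By Schur's lemma their ranges are pairwise orthogonal. Together they define an isometry $V\colon K_P\to L$ such that
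\[
V\zeta_j=\eta_j\quad(j\in P)\qquad\text{and}\qquad V\sigma_P(d)=\rho(d)V\quad(d\in D).
\]

Now fix any $j\in I$, and put $R:=V\sigma_P(u_j)-\rho(u_j)V$. By \eqref{eq.polar},
\[
R\,\sigma_P(|x_j|)=V\sigma_P(x_j)-\rho(x_j)V=0.
\]
Thus $R$ vanishes on the orthogonal complement of $\ker\sigma_P(|x_j|)$ in $K_P$. This kernel is zero if $j\notin P$. If $j\in P$, it is $\bC\zeta_r$, and $R\zeta_r=V\zeta_j-\rho(u_j)\eta_r=0$. In both cases $V\sigma_P(u_j)=\rho(u_j)V$. Since $u_j$ is unitary, it follows that $\rho(u_j^*)V=V\sigma_P(u_j^*)$ as well. Hence $V$ intertwines $\sigma_P$ with $\rho$ on all of $A_\cP$.
\end{proof}

\begin{lem}\label{L.diffuse}
Let $\rho$ be a representation of $A_\cP$. If $\rho|_D$ contains no $\theta_i$, then $\rho(D)'=\rho(A_\cP)'$.
\end{lem}

\begin{proof}
Fix $T\in\rho(D)'$ and $j\in I$. By Lemma~\ref{L.detect}, the positive operator $\rho(|x_j|)$ is injective, so it has dense range. Since
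\[
T\rho(u_j)\rho(|x_j|)=T\rho(x_j)=\rho(x_j)T=\rho(u_j)T\rho(|x_j|),
\]
$T$ commutes with $\rho(u_j)$, and therefore also with its inverse $\rho(u_j^*)$.
\end{proof}

\begin{theo}\label{T.glue}
The unital \cstar-algebra $A_\cP$ is simple. The representations $\sigma_P$, for $P\in\cP$, are irreducible and pairwise inequivalent, and every irreducible representation of $A_\cP$ is equivalent to one of them.
\end{theo}

\begin{proof}
By Schur's lemma, an operator in $\sigma_P(A_\cP)'$ acts on each $K_i$, for $i\in P$, as a scalar $\lambda_i$. It commutes with $\sigma_P(u_i)$, and $u_i\zeta_{r(i)}=\zeta_i$, so $\lambda_i=\lambda_{r(i)}$. Thus $\sigma_P$ is irreducible. For $P\neq Q$, even the restrictions of $\sigma_P$ and $\sigma_Q$ to $D$ have no nonzero intertwiner.

Let $\rho$ be an irreducible representation of $A_\cP$. If $\rho|_D$ contained no $\theta_i$, then by Lemma~\ref{L.diffuse} it would be irreducible, and hence equivalent to some $\theta_i$, which is absurd. So $\rho|_D$ contains some $\theta_i$. By Lemma~\ref{L.atomic}, $\rho$ contains some $\sigma_P$, and by irreducibility the two are equivalent.

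Finally, let $J$ be a proper closed ideal of $A_\cP$, and let $i\in P\in\cP$. Since $D$ is simple, it embeds unitally into $A_\cP/J$, and so $\varphi_i$ extends to a state of $A_\cP/J$. The associated GNS representation, viewed as a representation of $A_\cP$, vanishes on $J$, and by Lemma~\ref{L.atomic} it contains $\sigma_P$. Hence $\sigma_P(J)=0$ for every $P$. As $\bigoplus_P\sigma_P$ is the identity representation of $A_\cP$, we conclude that $J=0$.
\end{proof}

The last paragraph is a variant of the argument in \cite[\S2]{OpenAI} that derives simplicity from the unique extension of pure states.

\section{A proof of Theorems~\ref{A} and~\ref{B}}

It remains to choose the partition.

\begin{theo}\label{T.count}
Let $\mu$ and $\nu$ be cardinals with $0\leq\mu\leq\kc$ and $1\leq\nu\leq\kc$. There is a simple, unital \cstar-algebra of density character $\kc$ that has, up to equivalence, exactly $\mu$ irreducible representations on separable Hilbert spaces and exactly $\nu$ on nonseparable ones.
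\end{theo}

\begin{proof}
Let $B$ be the CAR algebra $\CAR=\bigotimes_{\mathbb N}M_2(\bC)$. It is separable, simple, and unital, and it has exactly $\kc$ classes of irreducible representations \cite{Glimm}. So there is a partition $\cP$ of $I$ into $\mu$ singletons and $\nu$ blocks of cardinality $\kc$. The space $K_P$ is separable when $P$ is a singleton, and has density character $\kc$ otherwise. By Theorem~\ref{T.glue}, $A_\cP$ is simple and has the required representations.

The algebra $A_\cP$ is generated by $\kc$ elements, so its density character is at most $\kc$. Equality holds because $A_\cP$ has a cyclic representation on a space of density character $\kc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\mu=0$ and $\nu=1$. The resulting algebra is unital and infinite-dimensional, so it is not an algebra of compact operators. The construction was carried out in $\ZFC$, so it is available in any model of $\neg\CH$. In such a model $\dia$ fails, since $\dia$ implies $\CH$.
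\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\mu=1$ and $\nu=m-1$. The irreducible representation on a separable space is faithful, because the algebra is simple.
\end{proof}

Under $\CH$, the density character in Theorem~\ref{T.count} is $\aleph_1$. The case $\mu=0$, $\nu=m$ is then the conclusion of \cite[Theorem~5.4]{CF}, and the case $\mu=m$, $\nu=n$ is the conclusion of \cite[Theorem~7.1]{CF}. Thus $\diacoh$ can be dropped from both.

\section{Concluding Remarks}

The hypothesis $\nu\geq1$ cannot be omitted when $\mu<\kc$, by \cite[Proposition~7.2]{CF}. Also, $\CH$ is necessary for a counterexample to Naimark's problem of density character $\aleph_1$, by \cite[Proposition~6]{AW}.

The algebras built for \cite[Theorem~7.1]{CF} happen to be inductive limits of copies of $\CAR$, and we make no such claim for ours. They are, however, nuclear. They also have the tracial properties that Tanaka proved for his example \cite[Theorem~1.1]{Tanaka}, and the proof of (2) below follows his. Nothing above depends on these facts.

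\begin{prop}
Let $B=\CAR$, so that $D\cong\CAR$, and let $\cP$ be any partition of $I$.
\begin{enumerate}
\item $A_\cP$ is nuclear.
\item The tracial state of $D$ has exactly one extension to a state of $A_\cP$. The extension is tracial, and its GNS representation is faithful and acts on a separable Hilbert space.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the theorem of Choi, Connes, and Effros that a \cstar-algebra is nuclear if and only if its second dual is injective (see \cite[\S IV.3.1]{Blackadar}). Write the universal representation of $A_\cP$ as $\rho_0\oplus\rho_1$, where $\rho_0$ is a direct sum of irreducible representations and $\rho_1$ contains none. The two summands are disjoint. By Lemma~\ref{L.atomic}, $\rho_1|_D$ contains no $\theta_i$, so Lemma~\ref{L.diffuse} gives
\[
A_\cP^{**}\cong\rho_0(A_\cP)''\oplus\rho_1(D)''.
\]
The first summand is of type I, and the second is isomorphic to a direct summand of $D^{**}$. Both are injective.

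(2) Let $\psi$ be any state extension of the trace, with GNS representation $\rho$ on $L$ and cyclic vector $\eta$. On $L_0:=\overline{\rho(D)\eta}$ the algebra $D$ generates a II$_1$ factor, so this representation of $D$ contains no $\theta_i$. By Lemma~\ref{L.detect}, $\rho(|x_j|)$ and $\rho(x_j^*)$ are injective on $L_0$ for every $j$. Hence $\rho(|x_j|)L_0$ and $\rho(x_j)L_0$ are dense in $L_0$. By \eqref{eq.polar}, $\rho(u_j)$ maps $L_0$ onto itself, and its action there is determined by that of $D$. So $L=L_0$ is separable and $\psi$ is unique. By Lemma~\ref{L.diffuse}, $\rho(A_\cP)\subseteq\rho(D)''$, and $\eta$ induces a trace on the latter algebra. Finally, $\rho$ is faithful because $A_\cP$ is simple.
\end{proof}

In particular, the algebra of Theorem~\ref{A}, like Tanaka's, is separably represented. As explained in \cite[\S1]{Tanaka}, this does not contradict Rosenberg's theorem, which concerns irreducible representations.

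\end{document}
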